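# Large deviations of SLE₀₊ in the capacity parameterization from a single martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the large deviation principle (LDP) of Abuzaid and Peltola for full chordal and radial $\mathrm{SLE}_{0+}$. The LDP holds for simple capacity-parameterized curves, in the topology of uniform convergence on the whole time axis, and the Loewner energy is a good rate function.

One computation treats both cases. A martingale of the reverse Loewner flow bounds the derivative of the flow from above and its height from below, with constants independent of time. These two bounds give existence, simplicity and transience of the curve, and its continuous dependence on the driving function. No escape probability estimates and no comparison of radial with chordal SLE are needed.

## 1 Introduction

The *Schramm–Loewner evolution* $\mathrm{SLE}_\kappa$ is the random curve whose Loewner driving function is $\sqrt\kappa B$, where $B$ is a standard Brownian motion [Sch00, RS05]. As $\kappa\to0+$, it concentrates on a hyperbolic geodesic. The exponential cost of following another curve is the *Loewner energy*, that is, the Dirichlet energy of the driving function of that curve [FS17, Wan19]. Turning this into an LDP takes work, because a curve does not depend continuously on its driving function.

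For chordal SLE, Wang [Wan19] obtained large deviations of left and right passage events. Peltola and Wang [PW24] proved an LDP in the Hausdorff metric, and Guskov [Gus23] proved one for uniform convergence on bounded time intervals. Abuzaid, Healey and Peltola [AHP24] treated multiradial SLE in finite time. Abuzaid and Peltola [AP25] then established the LDP for full chordal and radial curves, uniformly up to the target point. Their theorem is an input to the infinite-time multiradial LDP in [AHP26]; for further variants, see [CHW26].

This article reproves the theorem of [AP25], with two simplifications.

- The chordal and radial cases are handled together, directly in infinite time.
- A single estimate (Proposition 3.1) replaces the finite-time LDPs, the exponential tightness and the escape estimates.

Apart from Schilder's theorem, we use only Itô calculus, the basic theory of Loewner's equation and classical function theory. No theorem about SLE or about finite-energy curves is assumed.

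### 1.1 Prelude: The LDP for the driving function

**Definition 1.1.** Let $X$ be a metrizable space. A function $I\colon X\to[0,\infty]$ is a *good rate function* if $\{I\le c\}$ is compact for all $c<\infty$. Write $I(A):=\inf_A I$, with $I(\emptyset)=\infty$. Borel probability measures $(P^\kappa)$ on $X$ satisfy an *LDP* with rate function $I$ if
$$
\liminf_{\kappa\to0+}\kappa\log P^\kappa[G]\ge-I(G)\qquad\text{and}\qquad\limsup_{\kappa\to0+}\kappa\log P^\kappa[F]\le-I(F)
$$
for all open $G\subset X$ and all closed $F\subset X$.

Let $\mathcal W$ be the space of continuous functions $W\colon[0,\infty)\to\mathbb R$ with $W_0=0$, with the topology of locally uniform convergence. Set $I(W):=\frac12\int_0^\infty\dot W_t^2\,dt$ if $W$ is locally absolutely continuous, and $I(W):=\infty$ otherwise.

**Lemma A** (Schilder's theorem; [DZ98, Theorems 5.2.3 and 4.6.1]). *The laws of $\sqrt\kappa B$ satisfy an LDP on $\mathcal W$ with good rate function $I$.*

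### 1.2 Large deviations for chordal and radial SLE

Let $D\subsetneq\mathbb C$ be a simply connected domain with distinct marked points $\mathfrak z\in\partial D$ and $\mathfrak w\in\overline D$, and with smooth boundary near the marked boundary points. The case $\mathfrak w\in\partial D$ is *chordal*, and the case $\mathfrak w\in D$ is *radial*. Fix a conformal map $\Phi_D\colon D\to\mathbb D$ that sends $\mathfrak z$ to $1$, and sends $\mathfrak w$ to $-1$ (chordal) or to $0$ (radial).

Let $\mathfrak X$ be the set of simple curves $\gamma\colon[0,\infty)\to D\cup\{\mathfrak z\}$ from $\mathfrak z$ to $\mathfrak w$, parameterized by half-plane capacity (chordal) or logarithmic capacity (radial). Its metric is
$$
d(\gamma,\tilde\gamma):=\sup_{t\ge0}\big|\Phi_D(\gamma(t))-\Phi_D(\tilde\gamma(t))\big| .
$$
The Loewner energy of $\gamma\in\mathfrak X$ is $J(\gamma):=I(W)$, where $W$ is the driving function of $\gamma$. Let $\mathbf P^\kappa$ be the law of $\mathrm{SLE}_\kappa$ on $\mathfrak X$. Only small values of $\kappa$ matter.

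**Theorem 1.2** ([AP25, Theorem 1.2]). *In both the chordal and the radial case, $J$ is a good rate function on $(\mathfrak X,d)$, and the measures $\mathbf P^\kappa$ satisfy an LDP with rate function $J$ as $\kappa\to0+$.*

Forgetting the parameterization is continuous and injective. The contraction principle therefore also gives the LDP for unparameterized curves [AP25, Corollary 1.3]. The multichordal LDP [AP25, Theorem 1.4] is deduced there from the chordal case of Theorem 1.2 by the change of measure of [PW24]. That deduction is unaffected, and we do not repeat it.

The proof in [AP25] has two main inputs. The first is exponential tightness in finite time, which uses Bessel processes, a comparison of radial and chordal SLE, and conformal concatenation. The second is a family of escape estimates refining [Law13, FL15]. Our proof instead has the following three steps.

1. We define closed sets $E_M\subset\mathcal W$ by two inequalities for the reverse flow, and show that $\sqrt\kappa B\in E_M$ with probability at least $1-e^{-M/\kappa}$ (Proposition 3.1).
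2. We show that the Loewner transform maps $E_M$ continuously into $(\mathfrak X,d)$ (Proposition 4.1).
3. We transfer Schilder's theorem through these maps (Section 4.2).

Several ingredients come from earlier work. Reverse-flow martingales and dyadic decompositions go back to [RS05, JVL11], and Guskov [Gus23] used them with constants uniform in $\kappa$ for the chordal LDP. In the chordal case, our identity (3.2) is the formula of Friz and Shekhar [FS17, Proposition 1]. Radial derivative estimates appear in [BS09, JV15, AHP24], and lower bounds for the height of the reverse flow with Hölder drivers appear in [RTZ18]. Step 3 is the argument of [AP25, Appendix C], a variant of [DZ98, Theorem 4.2.23], and we give it in full.

What we add is the observation that (3.2) holds in the same form for the lifted radial flow and *also bounds the height of the flow from below*. At small scales, this lower bound makes the curve simple. At large times, it forces the curve to its target.

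## 2 Preliminaries

The map $\Phi_D$ preserves the metric, the energy and the SLE law. We may thus assume that $D=\mathbb D$, $\mathfrak z=1$ and $\mathfrak w\in\{-1,0\}$.

### 2.1 Loewner flows in the half-plane

We run both Loewner flows in the upper half-plane $\mathbb H$, with the following data.

| | vector field $v(z)$ | poles $\Pi$ | map $\Phi(z)$ to $\overline{\mathbb D}$ | target $\mathfrak w$ | $\epsilon$ |
|---|---|---|---|---|---|
| chordal | $2/z$ | $\{0\}$ | $(2i-z)/(2i+z)$ | $-1$ | $0$ |
| radial | $\cot(z/2)$ | $2\pi\mathbb Z$ | $e^{iz}$ | $0$ | $1$ |

In both cases, $\Phi$ is $1$-Lipschitz on $\overline{\mathbb H}$, it maps $\mathbb H$ onto $\mathbb D\setminus\{\mathfrak w\}$, and $|\Phi(z)-\mathfrak w|\le4/\operatorname{Im}z$. Moreover, $\Phi(z)=\Phi(z')$ exactly when $z-z'\in\Pi$.

We recall two classical inequalities (see, e.g., [Pom92, Chapter 1]). The second is Bieberbach's bound $|a_2|\le2$, applied in the disk with center $z$ and radius $\operatorname{Im}z$.

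**Lemma B** (Schwarz–Pick; Bieberbach). *If $F\colon\mathbb H\to\mathbb H$ is holomorphic, then $|F'(z)|\le\operatorname{Im}F(z)/\operatorname{Im}z$. If $F$ is also injective, then $|F''(z)/F'(z)|\le4/\operatorname{Im}z$.*

The vector field has three properties, common to the two cases.

- **(V1)** $-v$ maps $\mathbb H$ into $\mathbb H$. Hence $|v'(z)|\le|\operatorname{Im}v(z)|/\operatorname{Im}z$ by Lemma B.
- **(V2)** $v'=-\frac12(\epsilon+v^2)$. Hence $v''=-vv'$.
- **(V3)** For $y\in(0,1]$, the number $iv(iy)$ lies in $[2/y,\,3/y]$, and $|v(z)|\le iv(iy)$ whenever $\operatorname{Im}z\ge y$.

These are immediate for $2/z$. For the cotangent, use $1/r\le\coth r\le1+1/r$ for $r>0$, and
$$
\cot\frac{x+iy}2=\frac{\sin x-i\sinh y}{\cosh y-\cos x},\qquad\Big|\cot\frac{x+iy}2\Big|^2=\frac{\cosh y+\cos x}{\cosh y-\cos x}.
$$

For $W\in\mathcal W$ and $z\in\mathbb H$, solve the Loewner equation
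$$
\partial_tg_t(z)=v(g_t(z)-W_t),\qquad g_0(z)=z,
$$
up to the time $T_z$ at which $g_t(z)-W_t$ first accumulates on $\Pi$. Then $g_t$ maps $H_t:=\{z\in\mathbb H:T_z>t\}$ conformally onto $\mathbb H$. The set $H_t$ is invariant under translations by $\Pi$, and $g_t$ commutes with them. In the radial case, $e^{iz}\mapsto e^{ig_t(z)}$ is the usual radial Loewner flow, driven by $e^{iW_t}$.

For $0\le s\le t$, consider the injective holomorphic maps $f_{s,t}:=g_s\circ g_t^{-1}\colon\mathbb H\to\mathbb H$. They satisfy $f_{t,t}=\mathrm{id}$ and
$$
\partial_sf_{s,t}(z)=v(f_{s,t}(z)-W_s),\qquad\partial_tf_{s,t}(z)=-f_{s,t}'(z)\,v(z-W_t).\tag{2.1}
$$
The first equation, run backwards from $s=t$, is the *reverse flow*. It increases imaginary parts, and $v$ is bounded and Lipschitz on each half-plane $\{\operatorname{Im}z\ge y\}$ with $y>0$. By Grönwall's lemma and Cauchy's formula, $f_{s,t}(z)$ and $f'_{s,t}(z)$ are jointly continuous in $(W,s,t,z)$.

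### 2.2 Curves and driving functions

By Loewner's theorem (see, e.g., [Law05, Chapter 4]), each $\gamma\in\mathfrak X$ has a unique *driving function* $W\in\mathcal W$, characterized by
$$
H_t=\mathbb H\setminus\Phi^{-1}(\gamma(0,t])\qquad\text{for all }t\ge0.\tag{2.2}
$$
Conversely, a simple curve satisfying (2.2) is parameterized by capacity. It is determined by $W$, since $W$ determines the sets $\gamma(0,t]$.

We recognize such curves by a standard criterion, whose chordal case is contained in [RS05, Theorem 4.1]. Appendix A gives a short proof covering both cases.

**Lemma C.** *Suppose that $\eta(t):=\lim_{y\to0+}f_{0,t}(W_t+iy)$ exists for all $t\ge0$ and is continuous in $t$. Suppose also that $\eta(t)\in\mathbb H$ for $t>0$, and that $\gamma:=\Phi\circ\eta$ is injective. Then (2.2) holds.*

## 3 Exponential estimates for the reverse flow

For $W\in\mathcal W$, $t\ge0$ and $y\in(0,1]$, set
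$$
Q(t,y):=\max_{0\le s\le t}\ \max\bigg\{|f'_{s,t}(W_t+iy)|,\ \frac{y\,(t-s)}{\big(\operatorname{Im}f_{s,t}(W_t+iy)\big)^3}\bigg\},\qquad\rho(t,y):=\frac{1+t}y .
$$
Thus, $Q$ controls the derivative from above and the height from below. For $M\ge64$, define
$$
E_M:=\big\{W\in\mathcal W:\ Q(t,y)\le e^{3M}\rho(t,y)^{1/5}\ \text{ for all }t\ge0,\ y\in(0,1]\big\}.
$$
This set is closed, because each $Q(t,y)$ is continuous in $W$. The goal of this section is the following estimate.

**Proposition 3.1.** *For all $M\ge64$ and $\kappa\in(0,1/15]$, we have $\mathbb P[\sqrt\kappa B\notin E_M]\le e^{-M/\kappa}$.*

### 3.1 The martingale

**Lemma 3.2.** *Let $W=\sqrt\kappa B$ with $\kappa\in(0,2]$. For all $t\ge0$, $y\in(0,1]$ and $\Lambda\ge1$,*
$$
\mathbb P[Q(t,y)>\Lambda]\le\Lambda^{-2/\kappa}.
$$

*Proof.* For $u\in[0,t]$, put
$$
U_u:=W_t-W_{t-u},\qquad Z_u:=f_{t-u,t}(W_t+iy)-W_{t-u},\qquad\Delta_u:=|f'_{t-u,t}(W_t+iy)| .
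$$
The process $U$ is a Brownian motion with variance parameter $\kappa$. By (2.1),
$$
dZ=dU-v(Z)\,du,\qquad Z_0=iy,
$$
so $Z$ is adapted to the filtration of $U$. Write
$$
Y:=\operatorname{Im}Z,\qquad v(Z)=a-ib,\qquad\ell:=-\operatorname{Re}v'(Z),
$$
with $a$ and $b$ real. Then $dY=b\,du$ with $b>0$. Differentiating the first equation of (2.1) in $z$ gives $d\log\Delta=\ell\,du$, with $\Delta_0=1$.

By Itô's formula and (V2),
$$
d\,v(Z)=v'(Z)\Big(dU-\big(1+\tfrac\kappa2\big)v(Z)\,du\Big),\qquad v'(Z)=-\ell+iab .
$$
Taking imaginary parts, we find $db/b=-a\,dU+(1+\frac\kappa2)(\ell+a^2)\,du$. Therefore
$$
d\log b=-a\,dU+a^2\,du+\big(1+\tfrac\kappa2\big)\,d\log\Delta .\tag{3.1}
$$
Integrating gives
$$
\frac{b_0\,\Delta_u^{1+\kappa/2}}{b_u}=N_u:=\exp\Big(\int_0^ua_r\,dU_r-\int_0^ua_r^2\,dr\Big).\tag{3.2}
$$

Now $N^{2/\kappa}$ is the stochastic exponential of $\frac2\kappa\int a\,dU$, so it is a positive supermartingale started at $1$. By the maximal inequality, the event $\{\max_{[0,t]}N\le\Lambda\}$ has probability at least $1-\Lambda^{-2/\kappa}$. We show that $Q(t,y)\le\Lambda$ on this event.

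*The derivative.* Since $Y_u\ge y$, property (V3) gives $b_u\le b_0$. Hence (3.2) yields $\Delta_u^{1+\kappa/2}\le\Lambda$, and so $\Delta_u\le\Lambda$.

*The height.* By (V1), we have $\ell\ge-b/Y$, which integrates to $\Delta_u\ge y/Y_u$. Insert this in (3.2), and use $b_0\ge2/y$, $y/Y_u\le1$ and $\kappa\le2$:
$$
\frac{dY_u}{du}=b_u=\frac{b_0\,\Delta_u^{1+\kappa/2}}{N_u}\ge\frac2{y\Lambda}\Big(\frac y{Y_u}\Big)^2 .
$$
Thus $Y_u^3\ge6yu/\Lambda$. With $u=t-s$, the two bounds give $Q(t,y)\le\Lambda$. ∎

### 3.2 All times and heights

The next lemma is a deterministic distortion estimate.

**Lemma 3.3.** *Let $W\in\mathcal W$. If $0<y'/2\le y\le y'\le1$ and $0\le t\le t'\le t+(y')^2$, then*
$$
Q(t,y)\le\exp\Big(18+\frac{4|W_{t'}-W_t|}{y'}\Big)\,Q(t',y').
$$

*Proof.* Fix $s\le t$. For $r\ge s$, let $L(r,z)$ be either $\log|f'_{s,r}(z)|$ or $-3\log\operatorname{Im}f_{s,r}(z)$. The second equation of (2.1) gives
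$$
\partial_r\log f_{s,r}'(z)=-\frac{f''_{s,r}(z)}{f'_{s,r}(z)}\,v(z-W_r)-v'(z-W_r),\qquad|\partial_r\operatorname{Im}f_{s,r}(z)|\le|f'_{s,r}(z)|\,|v(z-W_r)| .
$$
By Lemma B, (V1) and (V3), both choices of $L$ therefore satisfy
$$
|\nabla_zL|\le\frac4{\operatorname{Im}z},\qquad|\partial_rL|\le\frac{15}{(\operatorname{Im}z)^2},\qquad\text{for }\operatorname{Im}z\le1 .
$$
Move along the three segments
$$
(t,W_t+iy)\ \to\ (t,W_t+iy')\ \to\ (t,W_{t'}+iy')\ \to\ (t',W_{t'}+iy').
$$
The total change in $L$ is at most $4\log2+4|W_{t'}-W_t|/y'+15$. Since $4\log2<3$ and $y(t-s)\le y'(t'-s)$, the claim follows by maximizing over $s$. ∎

*Proof of Proposition 3.1.* Let $W=\sqrt\kappa B$. Consider the grid points $(t',y')=(k4^{-n},2^{-n})$ with integers $k\ge1$ and $n\ge0$. For each of them, put $\Lambda:=e^M\rho(t',y')^{1/10}$, and call the point *good* if
$$
Q(t',y')\le\Lambda\qquad\text{and}\qquad\max_{t'-(y')^2\le t\le t'}\frac{4|W_{t'}-W_t|}{y'}\le\log\Lambda .
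$$
By Lemma 3.2, the first condition fails with probability at most $\Lambda^{-2/\kappa}$. By Brownian scaling and the bound $\mathbb P[\max_{[0,1]}|B|>x]\le2e^{-x^2/2}$, the second fails with probability at most
$$
2\exp\Big(-\frac{(\log\Lambda)^2}{32\kappa}\Big)\le2\Lambda^{-2/\kappa},
$$
where we used $\log\Lambda\ge64$.

Since $\kappa\le1/15$ and $\rho\ge1$, we have $\Lambda^{-2/\kappa}\le e^{-2M/\kappa}\rho(t',y')^{-3}$. Moreover,
$$
\sum_{(t',y')}\rho(t',y')^{-3}=\sum_{n\ge0}8^{-n}\sum_{k\ge1}(1+k4^{-n})^{-3}\le\sum_{n\ge0}8^{-n}\cdot\frac{4^n}2=1 .
$$
Hence all grid points are good, except with probability at most $3e^{-2M/\kappa}\le e^{-M/\kappa}$.

Suppose that they are all good. Given $t\ge0$ and $y\in(0,1]$, take the grid point with $y'/2<y\le y'$ and $t'-(y')^2\le t<t'$. Then $\rho(t',y')\le2\rho(t,y)$, and Lemma 3.3 gives
$$
Q(t,y)\le e^{18}\Lambda^2=e^{18+2M}\rho(t',y')^{1/5}\le e^{3M}\rho(t,y)^{1/5}.
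$$
Thus $W\in E_M$. ∎

## 4 Large deviations of the full curves

### 4.1 Continuity of the Loewner transform

**Proposition 4.1.** *Each $W\in E_M$ is the driving function of a curve $\mathcal L(W)\in\mathfrak X$, and the map $\mathcal L\colon E_M\to(\mathfrak X,d)$ is continuous.*

*Proof.* Write $R:=e^{3M}$, and let $W\in E_M$ and $0\le s\le t$. The derivative bound in the definition of $E_M$ is integrable in $y$. Hence the limit $\eta_s(t):=\lim_{y\to0+}f_{s,t}(W_t+iy)$ exists, and
$$
|\eta_s(t)-f_{s,t}(W_t+iy)|\le2R\,(1+t)^{1/5}y^{4/5},\qquad y\in(0,1].\tag{4.1}
$$
Combining this with the height bound in the definition of $E_M$, we get
$$
\operatorname{Im}\eta_s(t)\ \ge\ \frac{(t-s)^{1/3}}{R^{1/3}(1+t)^{1/15}}\,y^{2/5}-2R\,(1+t)^{1/5}y^{4/5},\qquad y\in(0,1].\tag{4.2}
$$
Set $\eta:=\eta_0$ and $\gamma:=\Phi\circ\eta$, so that $\gamma(0)=1$.

**Continuity in finite time.** For fixed $y$, the map $(W,t)\mapsto f_{0,t}(W_t+iy)$ is continuous. By (4.1), these maps converge to $\eta(t)$ uniformly on $E_M\times[0,T]$ as $y\to0+$, for each $T<\infty$. Thus $\gamma(t)$ is jointly continuous in $(W,t)\in E_M\times[0,\infty)$.

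**Simplicity.** Let $s<t$. Taking $y$ small in (4.2) shows that $\eta_s(t)\in\mathbb H$. Since $f_{0,t}=g_s^{-1}\circ f_{s,t}$, it follows that
$$
\eta(t)=g_s^{-1}(\eta_s(t))\in H_s\subset\mathbb H .
$$
On the other hand, $\eta(s)\notin H_s$, since otherwise $g_s(\eta(s))=W_s$ would lie in $\mathbb H$. As $H_s$ is invariant under translations by $\Pi$, we conclude that $\gamma(s)\ne\gamma(t)$. Lemma C now shows that $\gamma$ satisfies (2.2).

**Transience.** Taking $s=0$ and $y=1$ in (4.2) gives
$$
\operatorname{Im}\eta(t)\ge R^{-1/3}\,t^{1/3}(1+t)^{-1/15}-2R\,(1+t)^{1/5}.
$$
The right side does not depend on $W$, and it tends to infinity because $\frac13-\frac1{15}>\frac15$. Since $|\Phi(z)-\mathfrak w|\le4/\operatorname{Im}z$, we obtain
$$
\sup_{W\in E_M}|\gamma(t)-\mathfrak w|\longrightarrow0\qquad\text{as }t\to\infty.\tag{4.3}
$$
In particular, $\mathcal L(W):=\gamma$ belongs to $\mathfrak X$ and has driving function $W$.

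**Continuity in infinite time.** Let $W^n\to W$ in $E_M$, with curves $\gamma^n$ and $\gamma$, and let $\delta>0$. By (4.3), there is a time $T$ after which all these curves stay within distance $\delta$ of $\mathfrak w$. By joint continuity, $\gamma^n\to\gamma$ uniformly on $[0,T]$. Hence $\limsup_nd(\gamma^n,\gamma)\le2\delta$. ∎

### 4.2 Proof of Theorem 1.2

Let $\kappa\le1/15$. By Proposition 3.1, the function $\sqrt\kappa B$ almost surely belongs to the increasing union of the closed sets $E_M$. By Proposition 4.1, $\mathcal L$ is a Borel map from this union to $\mathfrak X$. Thus $\mathbf P^\kappa$ is the law of $\mathcal L(\sqrt\kappa B)$. Throughout, $M\ge64$.

**Goodness of the rate function.** The set $\mathcal W\setminus E_M$ is open. Schilder's lower bound and Proposition 3.1 therefore give $I(\mathcal W\setminus E_M)\ge M$, that is,
$$
\{I<M\}\subset E_M.\tag{4.4}
$$
Let $c<M$. Since a curve in $\mathfrak X$ is determined by its driving function, (4.4) and Proposition 4.1 show that $\{J\le c\}=\mathcal L(\{I\le c\})$. This is the continuous image of a compact set, so it is compact.

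**Upper bound.** Let $F\subset\mathfrak X$ be closed. The set $C:=\{W\in E_M:\mathcal L(W)\in F\}$ is closed in $\mathcal W$, and $I(C)\ge J(F)$. By Proposition 3.1,
$$
\mathbf P^\kappa[F]\le\mathbb P[\sqrt\kappa B\in C]+e^{-M/\kappa}.
$$
Lemma A gives $\limsup_{\kappa\to0+}\kappa\log\mathbf P^\kappa[F]\le-\min\{J(F),M\}$. Now let $M\to\infty$.

**Lower bound.** Let $G\subset\mathfrak X$ be open, and let $\gamma\in G$ have finite energy and driving function $W$. Choose $M>J(\gamma)$. Then $W\in E_M$ by (4.4), and $\gamma=\mathcal L(W)$. By Proposition 4.1, there is an open neighborhood $O\subset\mathcal W$ of $W$ with $\mathcal L(O\cap E_M)\subset G$. Consequently,
$$
\mathbf P^\kappa[G]\ge\mathbb P[\sqrt\kappa B\in O]-e^{-M/\kappa}.
$$
By Lemma A, we have $\liminf_{\kappa\to0+}\kappa\log\mathbb P[\sqrt\kappa B\in O]\ge-J(\gamma)>-M$, so the subtracted term is negligible. Hence $\liminf_{\kappa\to0+}\kappa\log\mathbf P^\kappa[G]\ge-J(\gamma)$. Taking the supremum over $\gamma$ finishes the proof. ∎

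## Appendix A: Identification of the trace

We use Lindelöf's theorem (see, e.g., [Pom92, Chapter 4]): *if a bounded holomorphic function on $\mathbb H$ has a limit along some path ending at $x\in\mathbb R$, then it has the same limit along the vertical ray ending at $x$.* After composing with a Möbius map, this applies to holomorphic maps from $\mathbb H$ to $\mathbb H$.

*Proof of Lemma C.* Fix $t>0$. Put $S:=\Phi^{-1}(\gamma(0,t])=\eta(0,t]+\Pi$ and $\Omega:=\mathbb H\setminus S$. For $s\le t$, we have $\eta(s)\notin H_s$, since $W_s\notin\mathbb H$. As $H_t\subset H_s$, it follows that $H_t\subset\Omega$.

The open set $\Omega$ is connected, because the simple arc $\gamma[0,t]$ does not separate $\mathbb D$. In the radial case, one sees this by lifting paths that run into a small punctured disk around $0$, whose preimage under $\Phi$ is a half-plane.

Suppose that $H_t\ne\Omega$. Follow a path in $\Omega$ from a point of $H_t$ until it first leaves $H_t$, at a point $z\in\Omega$. Then $\tau:=T_z\in(0,t]$. Write $h_r(w):=\operatorname{dist}(g_r(w)-W_r,\Pi)$. We claim that $h_\tau(w)\to0$ as $w\to z$ along the path.

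Let $\delta>0$, and let $C_\delta$ bound $|v|$ at the points of $\mathbb H$ whose distance from $\Pi$ is at least $\delta$. By the definition of $T_z$, we can choose $s<\tau$ such that
$$
h_s(z)<\delta\qquad\text{and}\qquad C_\delta(\tau-s)+\max_{s\le r\le\tau}|W_\tau-W_r|<\delta .
$$
For $w\in H_t$ close to $z$, we also have $h_s(w)<\delta$. After the last time $r\in[s,\tau]$ with $h_r(w)\le\delta$, the flow of $w$ has speed at most $C_\delta$. Hence $h_\tau(w)<2\delta$, which proves the claim.

Since $\Pi$ is discrete, the image of the path under $g_\tau$ ends at $W_\tau+p$ for some $p\in\Pi$. Along this image, $f_{0,\tau}=g_\tau^{-1}$ tends to $z$. Lindelöf's theorem gives
$$
z=\lim_{y\to0+}f_{0,\tau}(W_\tau+p+iy)=\eta(\tau)+p\in S,
$$
which contradicts $z\in\Omega$. ∎
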